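# Three-Loop QCD Corrections to the Higgs-Mediated Electron Electric Dipole Moment in the MSSM

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The $O(\alpha_s)$ correction to the photon-exchange stop and sbottom contribution to the electron electric dipole moment is calculated in the minimal supersymmetric standard model with a heavy gluino. This three-loop term is obtained for arbitrary squark masses, squark mixing and CP-odd Higgs mass, as a single integral of polylogarithms. For nearly degenerate squarks it multiplies the two-loop prediction by $1+k\,\alpha_s/(3\pi)$, where $k\to 8-\frac72\zeta_3$ for a heavy Higgs boson and $k\to10$ for heavy squarks.

---

The bound $|d_e|<4.1\times10^{-30}\,e$ cm [1] on the electron electric dipole moment (EDM) is a severe test of the minimal supersymmetric standard model (MSSM). One-loop EDMs can be avoided by small phases, by cancellations, or by heavy first- and second-generation sfermions [2]. The last option leaves two-loop graphs of the Barr–Zee type [3], in which a stop or sbottom loop is joined to the electron by the CP-odd Higgs boson $a$ and a gauge boson. Photon exchange was calculated in [4]. The $Z$ and $W$ graphs were added in [5,6] and found to be smaller.

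Later analyses included Higgs mixing and Yukawa thresholds [7], and gave general formulae and updated limits [8]. In all of them the squark loop is taken at lowest order in QCD. QCD logarithms have been resummed for bottom- and charm-quark loops [9], and a three-loop EDM has been calculated for electroweak multiplets [10]. The gluonic correction to a squark loop is known for a Higgs boson coupled to two real photons [11,12], and that to a quark loop is known for $H\to Z\gamma$ [13]. An EDM requires a different vertex: a squark loop with one soft photon and one photon of arbitrary virtuality. To our knowledge, its QCD correction has not been calculated.

In this paper we derive that vertex at two loops, and from it the three-loop EDM, Eq. (35). As in [5], the gluino is heavy. We integrate it out and drop terms suppressed by inverse powers of its mass. All masses and couplings are $\overline{\rm MS}$ parameters of the resulting theory at a scale $\mu_R$. In this theory the $O(\alpha_s)$ correction comes from gluon exchange and from the quartic squark interaction, and we include both.

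We begin with the interactions. For each of the stop and sbottom sectors, let $\tilde q=(\tilde q_1,\tilde q_2)^T$ be the mass eigenstates, with masses $m_{1,2}$, mixing angle $\theta_q$ and phase $\delta_q$ as in [5]. With $c_q=\cos2\theta_q$ and $s_q=\sin2\theta_q$,

$$
{\cal L}=a\sum_q\tilde q^\dagger C\tilde q-\frac{g_s^2}{2}\Big(\sum_q\tilde q^\dagger S\,T^A\tilde q\Big)^2,\qquad S=\begin{pmatrix}c_q&s_q\\ s_q&-c_q\end{pmatrix},
\tag{1}
$$

$$
{\rm Re}\,C=v\xi_q\,\Xi,\qquad \Xi=\begin{pmatrix}1&-c_q/s_q\\-c_q/s_q&-1\end{pmatrix},\qquad
\xi_q=R_q\frac{s_qm_q\,{\rm Im}(\mu e^{i\delta_q})}{v^2\sin\beta\cos\beta}.
\tag{2}
$$

Here $R_q=\cot\beta$ for stops and $\tan\beta$ for sbottoms. Write $\bar u=1-u$, and let a prime on a function of the Euclidean momentum $p$ denote $d/dp^2$. We need the one-loop functions

$$
J_i=m_i^2\Big(\ln\frac{m_i^2}{\mu_R^2}-1\Big),\qquad
B_{ij}(p^2)=-\int_0^1du\,\ln\frac{um_i^2+\bar um_j^2+u\bar up^2}{\mu_R^2},
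$$

$$
{\cal A}_0(p^2;m_i^2)=\int_0^1\frac{du\;u\bar u}{m_i^2+u\bar up^2}=-B_{ii}' .
\tag{3}
$$

Indices are dropped when there is only one mass. The two-loop result of [4,5] is

$$
\Big(\frac{d_e}{e}\Big)^\gamma=Q_e\frac{N_c\alpha}{32\pi^3}\frac{m_e\tan\beta}{M_a^2}\sum_q\xi_qQ_q^2\Big[F\Big(\frac{m_1^2}{M_a^2}\Big)-F\Big(\frac{m_2^2}{M_a^2}\Big)\Big],
\qquad
F\Big(\frac{m^2}{M_a^2}\Big)=-\int_0^\infty\frac{M_a^2\,dp^2}{p^2+M_a^2}\,{\cal A}_0 .
\tag{4}
$$

Carrying out the $p^2$ integral gives the usual form of $F$.

We first calculate the gluonic correction to the vertex. Gluons and photons do not change the mass eigenstate, so one scalar of mass $m$ suffices. In Euclidean space put

$$
\Pi=-i\partial-A,\qquad U=m^2+\sigma,\qquad H=\Pi^2+U,\qquad G=H^{-1}.
$$

The Higgs source is $\sigma=e^{-ipx}$. The photon field, with the charge absorbed, is $A_\mu=\frac12x_\nu f_{\nu\mu}+V_\mu$. The constant $f_{\mu\nu}$ is the soft photon, and $V_\mu=n_\mu e^{ipx}$, with $n\cdot p=0$, is the virtual one. We abbreviate $n_\mu f_{\mu\nu}p_\nu$ by $(nfp)$.

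Gauge and Lorentz invariance allow only one term linear in each of $\sigma$, $V$ and $f$ in the effective action. Per unit volume it is

$$
\Gamma=N_c\,\frac{2i(nfp)}{16\pi^2}\,\big({\cal A}_0+\hat\alpha\,{\cal A}_1\big),\qquad \hat\alpha=\frac{C_F\alpha_s}{4\pi}=\frac{\alpha_s}{3\pi},
\tag{5}
$$

which defines ${\cal A}_1$.

Let $X=(x+x')/2$ and $y=x-x'$, and write $G(x,x')=e^{i(Xfy)/2}g(X,y)$. The worldline representation [14] of the propagator is

$$
g=\int_0^\infty dT\,w\,\Big\langle\exp\int_0^1du\,\Big[i(\chi fy)+\tfrac i2(\chi f\partial_u\chi)+iV\cdot\partial_ux-T\sigma\Big]\Big\rangle,
\qquad w=\frac{e^{-m^2T-y^2/4T}}{(4\pi T)^{d/2}} .
\tag{6}
$$

The path is $x(u)=x_u+\chi(u)$, with $x_u=X+(u-\frac12)y$. The fluctuation $\chi$ is Gaussian, with covariance ${\cal G}(u,u')=2Tu_<(1-u_>)$ in each direction. The contractions require only $\int du'\,{\cal G}=Tu\bar u$ and, after a partial integration in $u'$, $\int du'\,\partial_u{\cal G}\,\partial_{u'}{\cal G}=-2T^2u\bar u$.

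The source-free part $g_0$ has no term linear in $f$. The parts linear in $\sigma$ and in $V$ are, through first order in $f$,

$$
g_\sigma=-\int dT\,du\;w\,e^{-Tu\bar up^2-ip\cdot x_u}\;T\,\big[1+Tu\bar u\,(pfy)\big],
\tag{7}
$$

$$
g_V=\int dT\,du\;w\,e^{-Tu\bar up^2+ip\cdot x_u}\Big\{i\,n\!\cdot\!y\,\big[1-Tu\bar u(pfy)\big]-T(1-2u)(nfy)+2iT^2u\bar u\,(nfp)\Big\}.
\tag{8}
$$

At $y=0$, Eq. (8) reproduces the ${\cal A}_0$ term of (5). With $\int_k=\int d^4k/\pi^2$, it also gives, at first order in $f$,

$$
{\rm Tr}\big[\sigma\,\varphi(\Pi^2)\{\Pi_\mu,V_\mu\}\,\psi(\Pi^2)\big]=-\frac{2i(nfp)}{16\pi^2}\,\frac{d}{dp^2}\int_k\varphi(k^2)\,\psi\big((k-p)^2\big).
\tag{9}
$$

For $\varphi=e^{-uTk^2}$ and $\psi=e^{-\bar uTk^2}$ this is the integrand of (8) at $y=0$. The general case follows by Laplace superposition.

We next simplify the two-loop action. In the Feynman gauge the gluon seagull is scaleless, and

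$$
\Gamma_2=-\frac{g_s^2C_FN_c}{2}\int\frac{d^dl}{(2\pi)^d\,l^2}\,{\rm Tr}\big[P_\mu GP_\mu G_l\big],\qquad P=2\Pi+l,\qquad G_l=e^{-ilx}Ge^{ilx}.
\tag{10}
$$

Since $P^2=2(H+H_l)-4U-l^2$ and $P_\mu GP_\mu=\frac12\{P^2,G\}-\frac12[P_\mu,[P_\mu,G]]$, the trace equals

$$
2\,{\rm Tr}(G+G_l)-l^2\,{\rm Tr}(GG_l)-2\,{\rm Tr}\big(U\{G,G_l\}\big)+2\,{\rm Tr}\big([\Pi_\mu,G][\Pi_\mu,G_l]\big).
$$

A related rearrangement was used for self-dual fields in [15]. The first term is scaleless after integration over $l$. The kernel of $[\Pi,G]$ is $-ie^{i(Xfy)/2}(\partial_X+iE)g$, where $E_\mu=f_{\mu\nu}y_\nu-V_\mu(x)+V_\mu(x')$. With $\bar g=g(X,-y)$ and the massless propagator $D(y)$, we obtain

$$
\frac{2\,\Gamma_2}{g_s^2C_FN_c}=\int_xG(x,x)^2+2\int_{X,y}D(y)\Big[\big(U(x)+U(x')\big)g\bar g+\partial_Xg\cdot\partial_X\bar g-iE\cdot(\bar g\,\partial_Xg-g\,\partial_X\bar g)+E^2g\bar g\Big].
\tag{11}
$$

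By (5), ${\cal A}_1$ is the coefficient of $4i(nfp)/(16\pi^2)^2$ on the right-hand side. There are five contributions. To write them, let $G_0(k)=1/(k^2+m^2)$, $b(k)=G_0(k)G_0(k-p)$, $\ell=\ln(\mu_R^2/m^2)$, and

$$
\Sigma(k^2)=\int_l\frac{G_0(k-l)}{l^2}\bigg|_{\overline{\rm MS}}=\ell+2-\Big(1+\frac{m^2}{k^2}\Big)\ln\Big(1+\frac{k^2}{m^2}\Big).
\tag{12}
$$

(i) The term $G(x,x)^2$ factorizes. Either $\sigma$ lies on the same loop as the two photons, or it lies on the other loop. This gives $J\,\partial_{m^2}{\cal A}_0-B{\cal A}_0$.

(ii) Suppose that one squark line in the term $(U+U)g\bar g$ carries neither $\sigma$ nor $V$. Together with the gluon it forms the operator $\Sigma(\Pi^2)/16\pi^2$. The source $\sigma$ comes either from $U$ or from the other line. The two cases give $1/16\pi^2$ times

$$
4\,{\rm Tr}\big[\sigma\{\Sigma,G_V\}\big]-8m^2\,{\rm Tr}\big[\Sigma\,(G\sigma G_V+G_V\sigma G)\big],\qquad G_V=G\{\Pi_\mu,V_\mu\}G .
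$$

By (9), their contribution is

$$
-4Y_1'+8m^2Y_2',\qquad Y_j=\int_k\Sigma(k^2)\,G_0(k)^jG_0(k-p).
\tag{13}
$$

(iii) If $\sigma$ and $V$ lie on different lines, the terms without $E$ give $4(p^2+2m^2)\int Dg_\sigma\bar g_V$. Assign the parameters $(T_1,u_1)$ to $g_\sigma$, $(T_2,1-u_2)$ to $\bar g_V$, and the proper time $T_3$ to the gluon. Define

$$
\frac1\tau=\sum_{i=1}^3\frac1{T_i},\qquad \rho=\tau\,\frac{T_1+T_2}{T_1T_2},\qquad
\Omega_0=T_1u_1\bar u_1+T_2u_2\bar u_2,\qquad \Omega_1=\frac{T_1T_2(u_1-u_2)^2}{T_1+T_2},
$$

and $\Omega=\Omega_0+\rho\,\Omega_1$. The Gaussian integral over $y$ replaces $y$ by $2i\tau(u_2-u_1)p$, and $(n\cdot y)(pfy)$ by $-2\tau(nfp)$. Trading $T_3$ for $\rho\in(0,1)$ leaves $(16\pi^2)^{-2}$ times the measure

$$
\langle O\rangle=\int\frac{dT_1dT_2\,du_1du_2\,d\rho}{T_1T_2(T_1+T_2)}\;e^{-m^2(T_1+T_2)-p^2\Omega}\,O .
\tag{14}
$$

We put $K_j=\langle T_1T_2\,\rho^j\rangle$. From (7) and (8), the part of $g_\sigma\bar g_V$ linear in $f$ becomes $-2i(nfp)\,{\cal N}$, with

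$$
{\cal N}=T_1\big[\tau\Omega_0-\tau T_2(1-2u_2)(u_2-u_1)+T_2^2u_2\bar u_2\big].
$$

The measure is symmetric under $1\leftrightarrow2$. Symmetrizing gives

$$
2{\cal N}\ \to\ T_1T_2\big[(1+\rho)\,\Omega+\rho(1-\rho)\,\Omega_1\big].
$$

On the exponential, $\Omega$ acts as $-d/dp^2$ and $\Omega_1$ as $-p^{-2}\partial_\rho$. After a partial integration in $\rho$, the contribution to ${\cal A}_1$ is

$$
-2(p^2+2m^2)\langle{\cal N}\rangle=(p^2+2m^2)\Big[K_0'+K_1'-\frac{K_0-2K_1}{p^2}\Big].
\tag{15}
$$

(iv) In the term linear in $E$, the $V$ part of $E$ drops out because $n\cdot p=0$. The remainder is $-8\int D\,(pfy)\,g_\sigma\bar g_V$, which contributes $4\langle T_1\tau\rangle=2K_1$.

(v) The $E^2$ term is $-8\int D\,f_{\mu\nu}y_\nu\,[V_\mu(x)-V_\mu(x')]\,g_\sigma g_0$. Its two parts are equal under $y\to-y$. In momentum space, $y_\mu Dg_0$ becomes $-2ik_\mu\,(d\Sigma/dk^2)/16\pi^2$. The contribution is therefore $4R$, where

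$$
R=-2\int_k\frac{k\cdot p}{p^2}\,\frac{d\Sigma}{dk^2}\,b(k).
\tag{16}
$$

Only $J$, $B$ and $\Sigma$ have poles in $d=4-2\epsilon$. They add up to $(3/\epsilon)(1+m^2\partial_{m^2}){\cal A}_0$. This is cancelled by the counterterms $\delta m^2/m^2=\delta\sigma/\sigma=-3\hat\alpha/\epsilon$. All remaining integrals converge, so we may set $d=4$ and find

$$
{\cal A}_1=J\,\partial_{m^2}{\cal A}_0-B{\cal A}_0-4Y_1'+8m^2Y_2'+(p^2+2m^2)\Big[K_0'+K_1'-\frac{K_0-2K_1}{p^2}\Big]+2K_1+4R .
\tag{17}
$$

The integral $K_1$ can be eliminated. Note that $K_0=\int_k\int_{k'}b(k)b(k')/l^2$, with $l=k-k'$, is the scalar kite integral. Split $l$ into parts parallel and perpendicular to $p$. Inserting $l_\perp^2/l^2$ multiplies the parametric integrand by $\frac32\rho$, and so gives $\frac32K_1$.

For the insertion $l_\parallel^2/l^2$, the symmetry $k\leftrightarrow k'$ allows us to replace $l_\parallel^2$ by $2l_\parallel(k-p/2)_\parallel$. We then use

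$$
\Big(k-\frac p2\Big)_\parallel\,b(k)=\frac{G_0(k-p)-G_0(k)}{2|p|},\qquad \frac{2l_\parallel}{l^4}=\frac{\partial}{\partial k'_\parallel}\frac1{l^2}.
$$

The $k$ integral produces two copies of $\Sigma$, which contribute equally under $k'\to p-k'$. The result is exactly (16). Hence

$$
K_1=\tfrac23\,(K_0-R).
\tag{18}
$$

We now evaluate (17) in closed form. Set $m=\mu_R=1$ and

$$
t=p^2=4\sinh^2\frac\eta2,\qquad h=\coth\frac\eta2=\sqrt{1+\frac4t},\qquad \omega=\frac{\eta}{\sinh\eta}=\frac{2\eta}{ht}.
\tag{19}
$$

Then $dt/d\eta=ht$, $B=2-h\eta$, ${\cal A}_0=(1-\omega)/t$ and $\partial_{m^2}{\cal A}_0=-(t{\cal A}_0)'$.

The only two-loop integral that we take from the literature is Broadhurst's result [16] for the kite, $K_0=I/t$, with

$$
I=6\zeta_3+\Phi(2\eta)-2\Phi(\eta),\qquad \Phi(\eta)=6\,{\rm Li}_3(e^{-\eta})+4\eta\,{\rm Li}_2(e^{-\eta})-\eta^2\ln(1-e^{-\eta}).
\tag{20}
$$

Writing $I_\eta=dI/d\eta$, we have from (20)

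$$
I_{\eta\eta}=\frac{\eta^2(3-\cosh\eta)}{\sinh^2\eta}=\frac{2(4-t)\,\eta^2}{t(t+4)},\qquad I=t-\frac{13}{72}t^2+\frac{97}{2700}t^3+\dots
\tag{21}
$$

For the other integrals let $s=k^2$, and define $r\in(0,1)$ by $s=tr+r/\bar r$. Then

$$
s=\frac{r\tilde\Delta}{\bar r},\qquad 1+s=\frac{\Delta}{\bar r},\qquad \Delta=1+tr\bar r,\qquad\tilde\Delta=1+t\bar r .
$$

The four-dimensional angular averages of $G_0(k-p)$ and $k\cdot p\;G_0(k-p)$ are $r/s$ and $tr^2/2s$. Since $\partial s/\partial t=r$ at fixed $r$, it follows that

$$
-\frac{d}{dt}\int_k\varphi(k^2)\,G_0(k-p)=\int_0^1dr\,r\,\varphi(s),\qquad R=-\int_0^\infty ds\,\frac{r^2}{1+s}\,\frac{d\Sigma}{ds}.
\tag{22}
$$

With $L=\ln(1+s)$, everything reduces to four integrals:

$$
\int_0^1dr\,L=h\eta-1,\qquad\int_0^1dr\,\frac L{\tilde\Delta}=\frac{\eta^2}{t},\qquad\int_0^1dr\,\frac{(1-2r)L}{\Delta}=-\frac{\eta^2}{2t},
$$

$$
M\equiv\int_0^1dr\,\frac L\Delta=\frac{I_\eta}{2ht}+\frac{(4+3t)\,\eta^2}{2t(t+4)} .
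\tag{23}
$$

The first is $1-B$. For the second, multiply by $t$ and use $t\bar r$ as the integration variable. The $t$ derivative is then $\int dr/\Delta=\omega=d\eta^2/dt$. The third equals $-t^{-1}\int dr\,\ln\Delta/\bar r$ by parts, and this last integral has $t$ derivative $\omega/2$.

For $M$, substitute $\bar r=\sinh\phi/[2\sinh\frac\eta2\cosh(\phi-\frac\eta2)]$. This gives

$$
M\sinh\eta=\int_0^\eta d\phi\,\ln\frac{\sinh\eta\,\cosh\frac\eta2}{\sinh\phi\,\cosh(\phi-\frac\eta2)},\qquad
\frac{d(M\sinh\eta)}{d\eta}=\frac{\eta(3\cosh\eta-1)}{2\sinh\eta}.
$$

By (21), the expression in (23) obeys the same equation, with the same value at $\eta=0$.

Using $\Sigma=2-(1+s)L/s$ in (22), we get

$$
-4Y_1'+8Y_2'=8(1+\partial_{m^2}){\cal A}_0-\frac{4(h\eta-1)}t-\frac{4\eta^2}{t^2}+\frac{8M}t .
$$

The first four terms of (17) thus sum to

$$
7\,\partial_{m^2}{\cal A}_0+\frac{4I_\eta}{ht^2}+\frac{(6t-8)\eta^2}{t^2(t+4)}-\frac{3(t+8)\eta}{ht^2}+\frac{10}t .
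\tag{24}
$$

For $R$ we use the two identities

$$
-\frac{1}{1+s}\frac{d\Sigma}{ds}=\frac{d}{ds}\frac Ls+\frac{L}{s(1+s)},\qquad
\frac{r^2\,ds}{s(1+s)}=\Big[\frac1t-\frac{(t+1)^2}{t\tilde\Delta}+\frac{1+(t+2)r}{\Delta}\Big]dr .
$$

Integrating the total derivative by parts and applying (23), we find

$$
R=\frac{hI_\eta}4-\frac{h\eta-1}t+\frac{(2-t)\eta^2}{2t^2},\qquad
(t^2R)'=\frac{(t+3)I_\eta}{2h}-\frac{t\eta^2}{t+4}-\frac{2\eta}h .
\tag{25}
$$

With (18), the remaining terms of (17) are

$$
\begin{aligned}
&\frac{t+2}{3t^2}\Big[\frac{5I_\eta}h-4I-2(t^2R)'\Big]+\frac{4I}{3t}+\frac{8R}3\\
&\quad=-\frac{8I}{3t^2}+\frac{(t^2+8t+4)I_\eta}{3ht^2}+\Big[\frac{2(t+2)}{3t(t+4)}+\frac{4(2-t)}{3t^2}\Big]\eta^2-\frac{4(t+6)\eta}{3ht^2}+\frac8{3t}.
\end{aligned}
\tag{26}
$$

Adding (24) and (26), and restoring $m$ and $\mu_R$, we arrive at the two-loop form factor

$$
{\cal A}_1(p^2;m^2)=\frac{\hat{\cal A}(p^2/m^2)}{m^2}+\Big[3\ell+(7+3\ell)\,m^2\partial_{m^2}\Big]{\cal A}_0 ,
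\tag{27}
$$

$$
\boxed{\;\hat{\cal A}(t)=\frac{h^3I_\eta}3-\frac{8I}{3t^2}+\frac{2(4+7t-t^2)\,\eta^2}{3t^2(t+4)}-\frac{(96+13t)\,\eta}{3ht^2}+\frac{38}{3t}\;}
\tag{28}
$$

The term $\hat\alpha(7+3\ell)m^2$ in (27) is the gluonic shift from the running to the pole mass squared.

This result can be tested in three separate regions. We again take $m=\mu_R=1$. At small $t$ the poles of (28) cancel, and

$$
{\cal A}_0=\frac16-\frac t{30}+\dots,\qquad{\cal A}_1=\frac32-\frac{113}{324}\,t+\dots
\tag{29}
$$

The relative correction at $t=0$ is $9\hat\alpha=\frac94C_F\alpha_s/\pi$. It agrees with the heavy-squark limit of the real-photon amplitude, Eqs. (A3) and (A9) of [11], as it must.

At large $t$,

$$
t\,({\cal A}_0+\hat\alpha{\cal A}_1)\to1+\hat\alpha\,(14-3\ln t).
\tag{30}
$$

The logarithm is the one required by the running of $\sigma$. The same combination, including the constant 14, appears in the light-squark limit of the real-photon amplitude, Eq. (A14) of [11].

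At the threshold $t\to-4$ we have ${\cal A}_0\to\pi/(4\sqrt{t+4})$ and $\hat{\cal A}\to5\pi^2/[3(t+4)]$. In terms of the pole mass, the correction factor is therefore $1+\frac53\lambda$, with $\lambda=C_F\alpha_s/\sqrt{t+4}$.

This factor can be found independently from quantum mechanics. The soft photon induces an electric dipole transition between the $S$ and $P$ waves of the squark pair. The radial Coulomb Green functions with a source at the origin are proportional to $\varrho^{\,j}\int_0^\infty dx\,e^{-\varrho(1+2x)}x^{j-\lambda}(1+x)^{j+\lambda}$, with $j=0,1$. Their dipole matrix element is proportional to

$$
\int_0^\infty\!\!\int_0^\infty dx\,dx'\;\frac{x^{-\lambda}(1+x)^\lambda\,x'^{\,1-\lambda}(1+x')^{1+\lambda}}{(1+x+x')^5}
=\frac18+\Big(\frac7{48}+\frac1{16}\Big)\lambda+\dots=\frac18\Big(1+\frac53\lambda+\dots\Big),
\tag{31}
$$

in agreement with (28).

It remains to include the quartic interaction in (1). The colour-singlet contraction vanishes, so stops and sbottoms do not mix at this order. The other contraction adds

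$$
\frac{g_s^2C_FN_c}2\int_x{\rm tr}\big[S\,G(x,x)\,S\,G(x,x)\big]
\tag{32}
$$

to the action, where $G$ is now a $2\times2$ matrix. The imaginary part of $C$ is antisymmetric and drops out.

As in (i), there are two cases. A loop without sources shifts the mass matrix by $\hat\alpha\,S\,{\rm diag}(J_1,J_2)\,S$. A loop carrying only the Higgs source shifts its coupling. In units of $\hat\alpha v\xi_q$, the two cases give

$$
\sum_{i,j,k}\Xi_{ji}\,S_{ik}J_kS_{kj}\,\frac{{\cal A}_0(m_i^2)-{\cal A}_0(m_j^2)}{m_i^2-m_j^2}-\sum_{i,j,k}{\cal A}_0(m_i^2)\,S_{ij}\,\Xi_{jk}B_{jk}\,S_{ki},
\tag{33}
$$

where the quotient is a derivative for $i=j$. Since $B_{12}(0)=-(J_1-J_2)/(m_1^2-m_2^2)$, this equals ${\cal D}_{12}-{\cal D}_{21}$, with

$$
{\cal D}_{ij}=(c_q^2J_i+s_q^2J_j)\,\frac{\partial{\cal A}_0(p^2;m_i^2)}{\partial m_i^2}+{\cal A}_0(p^2;m_i^2)\Big[s_q^2B_{jj}(p^2)-c_q^2B_{ii}(p^2)+2c_q^2\big(B_{ij}(p^2)+B_{ij}(0)\big)\Big].
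\tag{34}
$$

We can now attach the vertex to the electron line. The electron, photon and Higgs boson are colourless, so at $O(\alpha_s)$ the outer loop is unchanged. The tensor structure (5) is also unchanged. To first order in $m_e$, the outer loop therefore integrates the form factor with the same weight as in (4). The EDM through three loops is

$$
\boxed{\;\Big(\frac{d_e}e\Big)^\gamma=-Q_e\frac{N_c\alpha}{32\pi^3}\,m_e\tan\beta\sum_q\xi_qQ_q^2\int_0^\infty\frac{dp^2}{p^2+M_a^2}\,\big({\cal T}_{12}-{\cal T}_{21}\big)\;}
\tag{35}
$$

$$
{\cal T}_{ij}={\cal A}_0(p^2;m_i^2)+\frac{\alpha_s}{3\pi}\Big[{\cal A}_1(p^2;m_i^2)+{\cal D}_{ij}(p^2)\Big].
$$

The integral converges by (29), (30) and (34). No expansion in masses or mixing has been made.

To estimate the size of the correction, we take nearly degenerate squarks, $m_1\simeq m_2\simeq m=\mu_R$, and expand to first order in $m_1^2-m_2^2$. The mixing angle then cancels from (34). In units $m=1$, and with $\partial=\partial_{m^2}$, the $O(\hat\alpha)$ part of $-({\cal T}_{12}-{\cal T}_{21})/(m_1^2-m_2^2)$ is

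$$
(t{\cal A}_1)'-3t{\cal A}_0'+\partial^2{\cal A}_0-B\,\partial{\cal A}_0+{\cal A}_0\,\partial B .
$$

Now $\partial^2{\cal A}_0=(t^2{\cal A}_0)''$, $\partial B=-\omega$ and $h\eta\,(t{\cal A}_0)'+\omega{\cal A}_0=\omega^2/2$. These relations show that the expression is the derivative $N'$ of

$$
N(t)=t\hat{\cal A}-6t\,(t{\cal A}_0)'-3B-Z,\qquad Z=\int_0^\eta\frac{\phi^2\,d\phi}{\sinh\phi}.
\tag{36}
$$

The lowest-order part is $(t{\cal A}_0)'$. After a partial integration, (35) equals the two-loop result times $1+\hat\alpha\,k(z)$, where $z=m^2/M_a^2$ and

$$
k(z)=\int_0^\infty\frac{N\,dt}{(1+zt)^2}\bigg/\int_0^\infty\frac{t{\cal A}_0\,dt}{(1+zt)^2}.
\tag{37}
$$

For $z\to0$ the weight concentrates at large $t$. There $t{\cal A}_0\to1$, $Z\to\frac72\zeta_3$ and $N\to8-\frac72\zeta_3$.

For large $z$ we use

$$
\int_0^\infty\frac{t\,\varphi\,dt}{(t+1/z)^2}=\varphi(0)(\ln z-1)+{\cal M}[\varphi]+O\Big(\frac{\ln z}z\Big),\qquad
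{\cal M}[\varphi]=\lim_{\delta\to0}\Big[\int_\delta^\infty\varphi\,\frac{dt}t+\varphi(0)\ln\delta\Big].
$$

Eq. (3) gives ${\cal M}[{\cal A}_0]=\frac5{18}$, ${\cal M}[(t{\cal A}_0)']=\frac19$ and ${\cal M}[-B/t]=\frac49$. The other two constants follow from the primitives

$$
\begin{aligned}
\int\hat{\cal A}\,\frac{dt}t&=\frac I3+\frac{4I}{3t^2}-\Big(1+\frac2{3t}\Big)hI_\eta-\Big(\frac1{t^2}+\frac7{3t}\Big)\eta^2+\Big(\frac5t-\frac83\Big)h\eta-\frac{23}{3t}+\frac83\ln t-\frac52Z,\\
\int Z\,\frac{dt}{t^2}&=-\frac Zt-\frac Z4-\frac{\eta^2}{2t}-\frac{h\eta}2+\frac12\ln t ,
\end{aligned}
\tag{38}
$$

which are verified by differentiation using (21). Their end-point values give ${\cal M}[\hat{\cal A}]=\frac{385}{36}-\frac{27}4\zeta_3$ and ${\cal M}[Z/t]=2-\frac78\zeta_3$. Thus ${\cal M}[N/t]=\frac{337}{36}-\frac{47}8\zeta_3$, while $N/t\to\frac53$ at $t=0$. The two limits are

$$
k(0)=8-\frac72\zeta_3\simeq3.79,\qquad
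k(z)=10-\frac{141\zeta_3-158}{4\,(\ln z+2/3)}+O\Big(\frac1z\Big)\quad(z\gg1).
\tag{39}
$$

For $\alpha_s=0.09$, the EDM increases by $3.6\%$ when $M_a\gg m$. For $m=4M_a$, the large-$z$ formula gives $k\simeq9.2$, an increase of about $9\%$. Intermediate masses are covered by (37), and split squarks by (35).

The correction also fixes the scale of the parameters. For $\mu_R\neq m$, Eqs. (27) and (34) add $6\ell$ to $k$ as $z\to0$, and $4\ell$ as $z\to\infty$. A factor of two in $\mu_R$ therefore changes the two-loop prediction by about $8\%$ and $5\%$ in these limits. In (35) this dependence cancels through $O(\alpha_s)$.

To summarize, we have carried the dominant squark contribution to the electron EDM from two loops to three, with its full dependence on masses and mixing. The correction is positive in both mass limits, so it strengthens the constraints on the CP-violating parameters $\xi_q$ there. The form factor (27) applies equally to any other coloured scalar, with $C_F$ replaced by its Casimir invariant. We have not calculated the QCD corrections to the smaller $Z$- and $W$-exchange terms, for which the two-loop results of [5,6,8] should be added to (35). Finite gluino-mass effects and quark EDMs also lie outside this calculation.
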